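# A short proof of the Jiang–Jiang–Ma theorem on Turán exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Jiang and Ma proved the Bukh–Conlon conjecture for a family of rooted trees $T_{s,t,s'}$ of height two. We give a short, self-contained proof of their theorem. We pack the host graph with vertex-disjoint complete bipartite graphs and take the root sets from the packing. The theorem then follows from a greedy embedding and one double count. A refinement, given separately, proves the conjecture for every balanced $T_{s,t,s'}$.

## 1. Introduction

Let $s,t,p\ge1$ and $s'\ge0$ be integers. The rooted tree $T=T_{s,t,s'}$ is a star with $t$ leaves, with $s'$ pendant roots attached to its centre and $s$ pendant roots attached to each leaf. Its power $H=T^p$ consists of $p$ copies of $T$ glued along the roots. Explicitly, $H$ has:

- $p$ disjoint stars, the $\ell$th with centre $y_\ell$ and leaves $z_{\ell,1},\dots,z_{\ell,t}$;
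- a set of $s'$ roots joined to every $y_\ell$;
- for each $i\le t$, a further set of $s$ roots joined to every $z_{\ell,i}$.

Put
$$\rho=\frac{st+t+s'}{t+1}=s+\frac{t+s'-s}{t+1},\qquad \alpha=1-\frac1\rho .$$
The tree is *balanced* if $\rho>1$ and every set $Q$ of non-roots meets at least $\rho|Q|$ edges. Taking $|Q|=1$ shows that a balanced tree has $s'-1\le s\le t+s'$, that is, $s\le\rho\le s+1$.

Bukh and Conlon [2] proved that $\mathrm{ex}(n,T^p)=\Omega(n^{2-1/\rho})$ for every balanced rooted tree of density $\rho$ and all large $p$. They conjectured the matching upper bound. The following is the main theorem of [9]. Together with the lower bound, it gives the Turán exponents found there.

**Theorem 1 (Jiang–Jiang–Ma).** *Let $T=T_{s,t,s'}$ be balanced. If $s-s'\ge2$, assume also that $t\ge s^3-1$. Then $\mathrm{ex}(n,T^p)=O(n^{2-1/\rho})$ for every $p$.*

### Previous proofs

The original proof uses an induction over "negligible obstructions", sunflowers, dependent random choice and Erdős's theorem on partite hypergraphs.

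The simplest earlier proof that I know is due to Conlon and Janzer [3]. They use Erdős's hypergraph theorem to show that almost all copies of $T$ are "nice", deduce that many copies are "rich", and finish with several rounds of averaging over the roots. They prove the bound for $s'=0$, $t\ge s+2$, and sketch it for balanced trees with $s'\ge1$, $t\ge s-s'+1$. This range is much larger than that of Theorem 1. It omits $T_{1,2,0}$, for which the bound goes back to Faudree and Simonovits [7].

Subdivisions of the trees $T_{s,t,0}$ are treated in [10]. The rational exponents conjecture itself was recently proved using a different family of rooted graphs; the account in [4] lists the Bukh–Conlon conjecture as open.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It covers every case of the theorem and quotes no result beyond Hölder's inequality.

The new step is to fix, at the start, a maximal family of vertex-disjoint copies of $K_{s,D}$ with $D\approx n^{1-s/\rho}$. Only the $s$-vertex sides of these copies are considered as root sets for the $z_{\ell,i}$. It then remains to find $p$ disjoint stars, which we do greedily. We never count or classify copies of $T$, and we need no hypergraph Turán theorem.

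Two ideas come from earlier work. Lemma 4 is a form of the bound of Füredi [8] (see also [1]), and variants of it appear in [3, 9]. Applying such a bound to the set of possible centres, with all but one branch of $T$ fixed, is an idea of Conlon and Janzer [3].

Section 4, which is not needed for Theorem 1, uses the same method to remove the extra hypothesis.

**Theorem 2.** *For every balanced $T=T_{s,t,s'}$ and every $p$, we have $\mathrm{ex}(n,T^p)=O(n^{2-1/\rho})$.*

The cases not covered by [3, 9] are $t=s-s'\ge2$, and $s'=0$, $t=s+1\ge3$. To my knowledge these are new.

## 2. Tools

Let $h=|V(H)|$. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ depending only on $s,t,s',p$. For vertex sets $X$ and $S$, which may overlap, put
$$d_X(v)=|N(v)\cap X|,\qquad e(X,S)=\sum_{v\in S}d_X(v).$$

The first lemma is the standard regularization of Erdős and Simonovits [6]. We include a proof for completeness.

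**Lemma 3.** *For $0<\alpha<1$ there is a $K$ such that the following holds for all $C\ge K$. Every graph with $v$ vertices and $e\ge2Cv^{1+\alpha}$ edges has a subgraph, on $n\ge1$ vertices say, whose degrees all lie in $[d,Kd]$ for some $d\ge Cn^\alpha$.*

*Proof.* Fix an integer $b\ge32^{1/\alpha}$ and let $K=4b$. We may assume that no subgraph has a larger ratio $e/v^{1+\alpha}$. Since $v\ge C\ge b$, we can split the vertices into $b$ parts $V_i$ of size at most $2v/b$, where $V_1$ consists of $\lceil v/b\rceil$ vertices of largest degree.

Each $V_1\cup V_i$ spans at most $(4/b)^{1+\alpha}e$ edges, so at most $16b^{-\alpha}e\le e/2$ edges meet $V_1$. Vertices outside $V_1$ have degree at most $2be/v$. Delete $V_1$, and then repeatedly delete vertices of degree less than $d=e/(2v)$. What remains is nonempty and has the required degrees. ∎

Next, $\binom xq\ge(x/q)^q$ for $x\ge q$, so Hölder's inequality gives
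$$\sum_{v\in S}\binom{d_X(v)}q\le B|X|^q\quad\Longrightarrow\quad e(X,S)\le q|S|+qB^{1/q}|X||S|^{1-1/q}.\tag{1}$$
In particular we have the Kővári–Sós–Turán bound [11]: if no $s$ vertices of $X$ have $D$ common neighbours in $S$, then
$$e(X,S)\lesssim|S|+D^{1/s}|X||S|^{1-1/s}.\tag{2}$$

**Lemma 4.** *In an $H$-free graph, let $X$ be a set with at least $s'-1$ common neighbours. Then for every vertex set $S$,*
$$e(X,S)\lesssim|S|+|X||S|^{s/(s+1)}.$$

*Proof.* Following [3, 5], call an $(s+1)$-set *light* if it has fewer than $h$ common neighbours.

Every $h$-set $Y$ with at least $s'$ common neighbours contains a light set. Otherwise we could embed $H$ as follows. Map the $s'$ roots adjacent to the $y_\ell$ to common neighbours of $Y$. Map the other roots and the $y_\ell$ injectively into $Y$. Then map each $z_{\ell,i}$ in turn to an unused common neighbour of the images of its $s+1$ neighbours.

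Fix a set $U_0$ of $\max(s'-1,0)$ common neighbours of $X$, and let $S'=\{v\in S\setminus U_0:d_X(v)\ge h\}$. For $v\in S'$, every vertex of $U_0\cup\{v\}$ is a common neighbour of $N(v)\cap X$. Hence every $h$-subset of $N(v)\cap X$ contains a light set. By averaging, at least a $1/\binom h{s+1}$ fraction of the $(s+1)$-subsets of $N(v)\cap X$ are light. Each light set lies in fewer than $h$ neighbourhoods, so
$$\sum_{v\in S'}\binom{d_X(v)}{s+1}\le h\binom h{s+1}|X|^{s+1}.$$
Now apply (1) to $S'$. The vertices of $S\setminus S'$ contribute at most $h|S|+s'|X|$. ∎

## 3. Proof of Theorem 1

### The parameters

We may assume that
$$\rho\ge s+\frac1{s+1}\qquad\text{or}\qquad(s,t,s')=(1,2,0).\tag{3}$$
To see this, put $r=s-s'$. If $t\ge2r+1$, then $\rho\ge s+\frac12$. This covers $r\le0$, and it covers $r\ge2$ because then $t\ge s^3-1\ge2s+1$. Only $r=1$, $t\le2$ is left. If $t=2$, then $\rho=s+\frac13$ and (3) holds. If $t=1$, then $s=\rho\ge2$, and $T_{s,1,s-1}$ is the same rooted double star as $T_{s-1,1,s}$, which has $r=-1$.

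Let $G$ be an $H$-free graph on $n$ vertices with all degrees in $[d,Kd]$. By Lemma 3 it suffices to prove $d\lesssim n^\alpha$. We may therefore assume $d\ge Cn^\alpha$ for a large constant $C$. No implied constant below depends on $C$.

### Step 1: pack

Let $D=\lceil n^{1-s/\rho}\rceil$. Take a maximal family of vertex-disjoint copies of $K_{s,D}$ in $G$. Denote their sides by $W_i$ and $Z_i$ for $i\in[m]$, where $|W_i|=s$ and $|Z_i|=D$.

By (2), the uncovered vertices span $\lesssim n+D^{1/s}n^{2-1/s}\lesssim n^{1+\alpha}$ edges. This is at most $nd/4$, since $C$ is large. So at least $nd/4$ edges meet covered vertices, and $m(s+D)Kd\ge nd/4$. Thus
$$n\lesssim mD\le n,\qquad m\le n^{s/\rho}.$$

Let $\Gamma_i$ be the set of vertices with a neighbour in $Z_i$. The set $Z_i$ has at least $s\ge s'-1$ common neighbours, so Lemma 4 gives
$$Dd\le e(Z_i,\Gamma_i)\lesssim|\Gamma_i|+D|\Gamma_i|^{s/(s+1)}.$$
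Hence $|\Gamma_i|\gtrsim\min(Dd,\,d^{1+1/s})$. Since $\rho\le s+1$, we have $s(1-s/\rho)\le\alpha$, and so $D^s\lesssim d$. Therefore $|\Gamma_i|\gtrsim Dd$, and
$$\sum_i|\Gamma_i|\gtrsim nd.\tag{4}$$

### Step 2: fix the roots at the centre

The sets $Z_i$ are disjoint, so each vertex lies in at most $Kd$ of the $\Gamma_i$. By (4), there are $\gtrsim n$ vertices that each lie in $\gtrsim d$ of the $\Gamma_i$. Each of these is a common neighbour of a uniformly random $s'$-set with probability $\gtrsim(d/n)^{s'}$. So we can fix an $s'$-set $U$ and a set $A$ of these vertices, completely joined to $U$, with
$$|A|\gtrsim n(d/n)^{s'}.$$

For each $y\in A$, choose a list $L(y)$ of indices $i$ such that $y\in\Gamma_i$ and $W_i\cup Z_i$ is disjoint from $U\cup\{y\}$. The second condition excludes at most $s'+1$ indices. We can therefore give all the lists the same size $k$, with $d\lesssim k\le Kd$.

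For $I\subseteq[m]$, put $X_I=\{y\in A:I\subseteq L(y)\}$. Then for every $j$,
$$\sum_{|I|=j}|X_I|=|A|\binom kj.\tag{5}$$

### Step 3: embed greedily

Let $|I|=t$. Pick $y\in X_I$, and pick a neighbour of $y$ in $Z_i$ for each $i\in I$. Discard from $X_I$ all neighbours of these $t$ vertices, including $y$. Repeat until nothing is left.

This produces pairwise disjoint stars that avoid $U$ and the sets $W_i$, $i\in I$. Any $p$ of the stars would form a copy of $H$ with these root sets. So there are fewer than $p$ rounds, and
$$|X_I|\le p\sum_{i\in I}\max_{z\in Z_i}d_{X_I}(z).$$

From now on, $J$ ranges over the $(t-1)$-subsets of $[m]$. For $i\notin J$, let $z_i^J$ be a vertex of $Z_i$ with the most neighbours in $X_{J\cup\{i\}}$. Put
$$S_J=\{z_i^J:i\notin J\},\qquad \sigma_J=\sum_{i\notin J}d_{X_{J\cup\{i\}}}(z_i^J).$$
Then $|S_J|\le m$. Also $\sigma_J\le e(X_J,S_J)$, because the $z_i^J$ are distinct and $X_{J\cup\{i\}}\subseteq X_J$. Summing the greedy bound over $I$ gives
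$$\sum_{|I|=t}|X_I|\le p\sum_J\sigma_J.\tag{6}$$

### Step 4: count

Suppose that $\rho\ge s+\frac1{s+1}$. This is equivalent to $\frac s\rho\cdot\frac s{s+1}\le\alpha$, so $m^{s/(s+1)}\le n^\alpha$. Since $X_J$ is completely joined to $U$, Lemma 4 gives $\sigma_J\lesssim m+n^\alpha|X_J|$. There are at most $m^{t-1}$ sets $J$, so
$$\sum_J\sigma_J\lesssim n^{st/\rho}+n^\alpha\sum_J|X_J|.\tag{7}$$
Combining (5), (6) and (7), we obtain
$$|A|d^t\lesssim n^{st/\rho}+n^\alpha|A|d^{t-1}.$$
If the second term on the right is the larger, then $d\lesssim n^\alpha$. Otherwise the lower bound on $|A|$ gives
$$d^{s'+t}\lesssim n^{s'-1+st/\rho}=n^{(s'+t)\alpha},$$
where we used $st=\rho(t+1)-(s'+t)$. Again $d\lesssim n^\alpha$, as required.

### The path $T_{1,2,0}$

It remains to prove (7) in the second case of (3). Here $\alpha=1/4$, $m\le n^{3/4}$, and $H$ consists of $p$ internally disjoint paths of length four with common ends.

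Fix $J=\{j\}$. Both $X_J$ and $S_J$ are disjoint from $W_j\cup Z_j$. For each $z\in S_J$, take a maximal family of paths $zxa$ with $x\in X_J$ and $a\in Z_j$ that are disjoint apart from $z$. Call $z$ *linked* if the family has at least $h$ paths.

No $y\in X_J$ has $p$ linked neighbours, since we could extend them greedily to a copy of $H$ with root sets $\{y\}$ and $W_j$. So the linked vertices contribute at most $p|X_J|$ to $e(X_J,S_J)$.

If $z$ is not linked, then by maximality every vertex of $N(z)\cap X_J$ is adjacent to the end $a$ of one of its paths. Thus
$$N(z)\cap X_J\ \text{ is covered by fewer than }h\text{ sets }N(a),\ a\in Z_j.\tag{8}$$
We can therefore partition the unlinked vertices into sets $P_a$, $a\in Z_j$, such that $d_{X_J}(z)\le h\,d_{N(a)}(z)$ for $z\in P_a$. By Lemma 4 and Cauchy–Schwarz, they contribute at most
$$h\sum_a e(N(a),P_a)\lesssim m+d\sum_a|P_a|^{1/2}\le m+d\sqrt{Dm}\le m+d\sqrt n.$$
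Summing over $J$ gives $\sum_J\sigma_J\lesssim\sum_J|X_J|+n^{3/2}+n^{5/4}d$. This implies (7), since $\sum_J|X_J|=|A|k\gtrsim nd$.

The proof of Theorem 1 is complete. ∎

## 4. Extension to all balanced trees

We now prove Theorem 2. By Theorem 1 we may assume $s-s'\ge2$. Then $s\ge2$, and $\alpha\ge1-1/s$ because $\rho\ge s$. Take $G$ and $D$ as before, and put $D^*=\lceil n^{\alpha/s}\rceil\ge D$. The change is that we pack the largest complete bipartite graphs first.

Let $G_1=G$. While $G_i$ is nonempty, choose in it a complete bipartite graph with sides $W_i,Z_i$, where $|W_i|=s$ and $D_i=|Z_i|$ is as large as possible subject to $D_i\le D^*$. Obtain $G_{i+1}$ by deleting $W_i\cup Z_i$ and then repeatedly deleting vertices of degree less than $d/4$.

Every nonempty $G_i$ has minimum degree at least $d/4$, so (2) gives $D_i\ge D$. The low-degree deletions remove at most $nd/4$ edges in total, so $\sum_iD_i\gtrsim n$. Let $\Gamma_i$ be the set of vertices of $G_i$ with a neighbour in $Z_i$. Since $D_i^s\lesssim d$, the calculation in Step 1 gives $|\Gamma_i|\gtrsim D_id$.

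Keep either the indices with $D_i=D^*$ or those with $D_i<D^*$, whichever have the larger sum of $D_i$. Renumber them $1,\dots,m$ in order. Then $m\le n^{s/\rho}$ and (4) holds. Steps 2 and 3 apply unchanged, and now $X_I\subseteq V(G_i)$ for all $i\in I$. As before, it suffices to prove (7).

**Case 1: every $D_i$ equals $D^*$.** Then $m\le n^{1-\alpha/s}$. Since $\alpha\ge1-1/s\ge s/(s+2)$, we get
$$m^{s/(s+1)}\le n^{(s-\alpha)/(s+1)}\le n^\alpha.$$
So (7) follows from Lemma 4 as in Step 4.

In the other two cases every $D_i$ is less than $D^*$, so $G_i$ contains no $K_{s,D_i+1}$.

**Case 2: every $D_i<D^*$, and $\rho>2$.** Fix $J$ and a power of two $R$ with $1\le R\le n$. Consider the indices $i\notin J$ with $R\le D_i<2R$, and let $m_R\le n/R$ be their number. If $i_0$ is the first of them, then the corresponding vertices $z_i^J$ and sets $X_{J\cup\{i\}}$ all lie in $G_{i_0}$, which is $K_{s,2R}$-free. By (2), these indices contribute
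$$\lesssim m_R+R^{1/s}|X_J|(n/R)^{1-1/s}$$
to $\sigma_J$. Hence
$$\sigma_J\lesssim m+|X_J|\,n^{1-1/s}\sum_RR^{2/s-1}.$$
If $s\ge3$, the last sum is bounded. If $s=2$, it is $O(\log n)$, while $\alpha>1/2$. Either way $\sigma_J\lesssim m+n^\alpha|X_J|$, which gives (7).

**Case 3: every $D_i<D^*$, and $\rho=2$.** Then $(s,t,s')=(2,2,0)$. Fix $J=\{j\}$ and define linked vertices as in Section 3. Two vertices of $X_J$ with $p$ common linked neighbours would extend greedily to a copy of $H$, with $W_j$ as the other root set. So by (2), the linked vertices contribute $\lesssim m+|X_J|\sqrt n$ to $\sigma_J$.

Suppose that $z_i^J$ is not linked. This vertex and the sets $Z_j$ and $X_{\{i,j\}}$ all lie in $G_{\min(i,j)}$, where any two vertices have at most $D_{\min(i,j)}$ common neighbours. By (8), the vertex $z_i^J$ contributes at most $hD_{\min(i,j)}$ to $\sigma_J$. Summed over all $i$ and $j$, these contributions are at most $2hm\sum_iD_i\le2hn^2$. Therefore
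$$\sum_J\sigma_J\lesssim n^2+\sqrt n\sum_J|X_J|,$$
which is (7). ∎
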